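\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\surp}{surp}
\DeclareMathOperator{\defi}{def}
\DeclareMathOperator{\mindeg}{mindeg}
\DeclareMathOperator{\maxdeg}{maxdeg}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\rulebox}[2]{\par\medskip\noindent
  \fbox{\begin{minipage}{0.96\textwidth}\textbf{#1} #2\end{minipage}}\par\medskip}
\newcommand{\step}[1]{\par\medskip\noindent{\bfseries\boldmath #1}}

\title{A shorter proof of the $O^*(1.25284^k)$ bound for Vertex Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Harris and Narayanaswamy (2024) showed that a vertex cover of size $k$ can be found
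deterministically in time $O^*(1.25284^k)$ and polynomial space, and gave better bounds for
maximum degree $3$, $4$, $5$ and $6$. We give a much shorter proof of all five bounds, and
improve three of them slightly; the general bound becomes $O^*(1.2527^k)$.

The main change is that one counting argument replaces their case analysis for degrees $5$,
$6$ and $7$. The difficult instances have small independence number. In such a graph many
vertices can be swapped into a maximum independent set, so it pays to guess one of them. The
guess can be derandomized by the greedy algorithm for set cover.
\end{abstract}

\section{Introduction}

A \emph{vertex cover} of an $n$-vertex graph $G$ is a set of vertices that meets every edge,
or equivalently the complement of an independent set. We write $\tau(G)$ for the least size of
a cover and $\alpha(G)=n-\tau(G)$ for the independence number. \textsc{Vertex Cover} asks,
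given $G$ and $k$, whether $\tau(G)\le k$.

The LP relaxation minimizes $\sum_v\theta(v)$ over $\theta\in[0,1]^{V(G)}$, subject to
$\theta(u)+\theta(v)\ge1$ for every edge $uv$. Its value $\lambda(G)$ is at most $\tau(G)$,
and we put
$$\mu=k-\lambda(G).$$

For more than ten years the best runtime in terms of $k$ was $O^*(1.2738^k)$
\cite{CKX}.\footnote{The notation $O^*$ suppresses factors polynomial in $n$.} Harris and
Narayanaswamy \cite{HN} lowered it to $O^*(1.25284^k)$. For maximum degree $3,4,5,6$ they
obtained the bases $1.14416$, $1.21131$, $1.24394$, $1.25214$. Clinch et al.\ \cite{CGHMZ}
added computer-generated branching rules to the existing machinery and reached
$O^*(1.25281^k)$ with a randomized algorithm. Recent preprints from OpenAI and Anthropic claim
subexponential algorithms for 3-SAT, which would give time $O^*(2^{o(k)})$ for
\textsc{Vertex Cover}; see \cite{KPSXZ}. We have not examined those arguments or their space
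requirements, and nothing here depends on them.

We use three earlier algorithms as subroutines. All are deterministic, run in polynomial
space, and are also used in \cite{HN}.

\begin{theorem}[\cite{LNRRS}]\label{thm:agvc}
\textsc{Vertex Cover} has an algorithm with runtime $O^*(2.3146^{\mu})$.
\end{theorem}

\begin{theorem}[\cite{XN3,XN4}]\label{thm:mis}
A maximum independent set can be computed in time $O^*(1.083506^n)$ if the maximum degree is
at most $3$, and in time $O^*(1.137595^n)$ if it is at most $4$.\footnote{We quote the
constants to the same precision as \cite{HN}, which takes both from \cite{XN4}.}
\end{theorem}

\subsection{Outline of our results}

We prove the following, which contains the main theorem of \cite{HN}.

\begin{theorem}\label{thm:main}
\textsc{Vertex Cover} can be solved deterministically, in polynomial space, with runtime
$O^*(1.2527^k)$. On graphs of maximum degree at most $\Delta\in\{3,4,5,6\}$, the runtime can
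be lowered to $O^*(c_\Delta^k)$, where
$$c_3=1.14416,\qquad c_4=1.21131,\qquad c_5=1.2436,\qquad c_6=1.2514.$$
\end{theorem}

As in \cite{HN}, we branch on vertices of high degree and measure progress by $a\mu+bk$. This
is fast enough when $\mu/k$ is small. After standard preprocessing, and for $k=\tau(G)$, we
have $2\mu=k-\alpha(G)$. So the instances that remain are those with small $\alpha(G)/k$.

We exploit this smallness directly. Suppose, for illustration, that $G$ is $5$-regular and has
a maximum independent set $I$ of size $\alpha\le0.38k$. Only $5\alpha$ edges leave $I$, so at
least $2k-5\alpha$ of the other $k$ vertices have a single neighbor in $I$. Each of these can
be swapped into $I$. A random vertex therefore lies in some maximum independent set with
probability at least $(2k-4\alpha)/(k+\alpha)>0.347$. Selecting it lowers $k$ by $5$, and
$1.2436^{-5}<0.337$, so the guess pays for itself. Section~\ref{sec:guess} makes this step
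deterministic and extends it to irregular graphs. The local structure of $G$ plays no role.

This step replaces Sections 7--9 of the extended version of \cite{HN}, with their $44$
numbered constraints. It also removes the need for independent set algorithms for degrees $5$,
$6$ and $7$, and for the internal weights of those algorithms. A weaker theorem on vertex
branching then suffices, and we prove it in one page (Section~\ref{sec:vertex}). Degree $4$
still requires a case analysis (Section~\ref{sec:four}), but a shorter one.

\medskip
\noindent\textbf{Sources of the ideas.}
Sections~\ref{sec:prelim}--\ref{sec:four} rework material from \cite{HN}, although we assume
no result of that paper. The measure $a\mu+bk$, the hierarchy of algorithms by degree, the
rule (B-Block), Lemma~\ref{lem:reduce}, and the bonus for special graphs in degree $4$ are all
theirs. Branching on funnels and $4$-cycles appears in \cite{Xiao}. The fact that one may take
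either a vertex or two of its neighbors is classical; see for example \cite{Robson}. Our
counting argument is of the kind Fajtlowicz \cite{Faj} used to bound the independence number.
Guessing part of a solution and then derandomizing follows the pattern of monotone local
search \cite{FGLS}, and the benefit of having many solutions is exploited in
\cite{PPZ,CGHMZ}.

\subsection{Notation}

Graphs are simple and undirected. An \emph{indset} is an independent set, and an \emph{MIS} is
an indset of maximum size. For a vertex set $S$, we let $N(S)$ be the set of vertices outside
$S$ with a neighbor in $S$, and $N[S]=S\cup N(S)$. We often omit braces, as in $N[u,v]$.
Adjacency is written $u\sim v$. An \emph{$i$-vertex} has degree $i$, and an
\emph{$i$-neighbor} is a neighbor of degree $i$. A vertex is \emph{subcubic} if its degree is
$1$, $2$ or $3$. Cycles need not be induced.

\section{Preliminaries}\label{sec:prelim}

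The facts in this section are known. Proofs not given here are in Appendix~\ref{app}.

The \emph{surplus} of an indset $J$ is $\surp_G(J)=|N(J)|-|J|$. The \emph{deficiency}
$\defi(G)\ge0$ is the maximum of $-\surp_G(J)$ over all indsets, including the empty one. A
graph of deficiency zero has no isolated vertex. If $J$ is an indset of $G$ and $K$ is an
indset of $G-N[J]$, then
\begin{equation}\label{eq:add}
\surp_G(J\cup K)=\surp_G(J)+\surp_{G-N[J]}(K).
\end{equation}

\begin{proposition}\label{prop:lp}
We have $\lambda(G)=\frac12(n-\defi(G))$. An indset of surplus $-\defi(G)$ can be found in
polynomial time.
\end{proposition}

Let $s(J)$ be the least surplus of an indset containing $J$. By (\ref{eq:add}),
$$s(J)=\surp(J)-\defi(G-N[J]),$$
and a set attaining $s(J)$ can be found in polynomial time. Doing this for every $J$ with at
most four vertices finds the indsets of small surplus that our algorithms look for.

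A non-empty indset is \emph{critical} if none of its non-empty subsets has smaller surplus.

\begin{lemma}\label{lem:exchange}
Let $J$ be critical and let $I$ be an MIS. Then $(I\setminus N(J))\cup J$ is an MIS, unless
$I\cap J=\emptyset$ and $|I\cap N(J)|>|J|$.
\end{lemma}

\subsection{Preprocessing rules}

\rulebox{(P1):}{Let $J$ be critical. If $\surp(J)\le0$, or if $\surp(J)=1$ and $N(J)$ contains
an edge, delete $N[J]$ and lower $k$ by $|N(J)|$.}

\rulebox{(P2):}{Let $J$ be critical. If $\surp(J)=1$ and $N(J)$ is independent, delete $J$,
merge $N(J)$ into one vertex, and lower $k$ by $|J|$.}

\begin{proposition}\label{prop:rules}
Both rules leave $k-\tau(G)$ unchanged, and neither increases $\mu$.
\end{proposition}

We call $G$ \emph{simplified} if neither rule applies. Then every non-empty indset has surplus
at least $2$, so $\mindeg(G)\ge3$ and $\mu=k-n/2$.

A non-empty indset is \emph{reducible} if it has surplus at most $1$, or if it consists of two
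vertices of degree at most $2$.

\begin{lemma}\label{lem:reduce}
Suppose $\defi(G)=0$ and $J$ is reducible. Then we can use (P1) and (P2) to lower $k$ by at
least $|J|$. If the decrease is exactly $|J|$, every subcubic vertex outside $N[J]$ stays
subcubic.
\end{lemma}
\begin{proof}
First let $\surp(J)\le1$. Suppose a non-empty $K\subseteq J$ has surplus zero; such a set can
be found by bipartite matching. It is critical, and (P1) lowers $k$ by $|K|$. By
(\ref{eq:add}), the graph $G-N[K]$ has deficiency zero, so no vertex has become isolated.
Moreover $J\setminus K$ has surplus at most $1$ there, and we continue by induction. If there
is no such $K$, then $J$ is critical with surplus $1$. Now (P1) lowers $k$ by $|J|+1$ or (P2)
lowers it by $|J|$. Outside $N[J]$, rule (P2) neither raises a degree nor isolates a vertex.

Otherwise $J$ consists of two $2$-vertices with disjoint neighborhoods. We apply the
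appropriate rule to each in turn. The first application leaves the second vertex with degree
$2$.
\end{proof}

\subsection{Branching framework}

Our algorithms replace an instance $\langle G,k\rangle$ by subproblems
$\langle G_i,k_i\rangle$ on fewer vertices, and accept if any of them is accepted. Instances
with $\mu<0$ are rejected at once, so we always have $0\le\mu\le k$. The empty graph is then
accepted. Suppose the work at each recursive call is $O^*(\Phi(G,k))$, where
$$\sum_i\Phi(G_i,k_i)\le\Phi(G,k).$$
Summing over the at most $n+1$ levels of the recursion gives total runtime $O^*(\Phi(G,k))$.

Let $J$ be an indset and let $X$ be disjoint from $N[J]$. The \emph{principal} subproblem
$G-X-N[J]$ puts $X\cup N(J)$ into the cover, so its budget is $k-|X|-|N(J)|$. A list of
principal subproblems is a valid branching if, for one of them, some MIS contains $J$ and
avoids $X$. Applying (P1) to a principal subproblem gives another one.

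A subproblem has \emph{drop} $(i,j)$ if $\mu$ decreases by at least $i$ and $k$ by at least
$j$. Whenever we invoke (P1), (P2) or Lemma~\ref{lem:reduce} to increase a drop, the algorithm
performs these reductions before recursing. The list of drops of a branching is its
\emph{branch-seq}. For $a,b\ge0$, its \emph{value} is the sum of $e^{-ai-bj}$ over the list.

If $\defi(G)=0$, then by Proposition~\ref{prop:lp} the subproblem $H=G-X-N[J]$ has drop
\begin{equation}\label{eq:drop}
\Bigl(\tfrac12\bigl(|X|+\surp(J)-\defi(H)\bigr),\ |X|+|N(J)|\Bigr).
\end{equation}
Since deleting a vertex lowers any surplus by at most one, we obtain the following.

\begin{observation}\label{obs:drop}
Let $G$ be simplified. If $|X|\le2$, then $G-X$ has deficiency zero and drop $(|X|/2,|X|)$. If
$|X|\ge2$, it has drop $(1,|X|)$. For a non-empty indset $J$, the subproblem $G-N[J]$ has drop
$(s(J)/2,|N(J)|)$, where $s(J)\ge2$. For a $3$-vertex $v$, we have $\defi(G-N[v])=0$.
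\end{observation}

To \emph{split} on $u$ is to branch on $G-u$ and $G-N[u]$. The next rule is valid by
Lemma~\ref{lem:exchange}, since its set $J$ is critical.

\rulebox{(B-Crit):}{If $G$ is simplified and $J$ is an indset with $\surp(J)=2$ and $|J|\ge2$,
branch on $G-J$ and $G-N[J]$. The branch-seq is $[(1,|J|),(1,|J|+2)]$.}

\section{Analysis of vertex branching}\label{sec:vertex}

Splitting on $u$ works best when $s(u)=\deg(u)-1$. When $s(u)$ is smaller, we can use another
rule.

\rulebox{(B-Block):}{Let $J\ni u$ be an indset of surplus $s(u)$, and let
$x\in J\setminus\{u\}$. Branch on $G-\{u,x\}$ and $G-N[x]$.}

To see that it is valid, note that $J\setminus\{u\}$ is critical in $G-N[u]$ with surplus at
most zero, by (\ref{eq:add}). So if some MIS contains $u$, then Lemma~\ref{lem:exchange}
applied in $G-N[u]$ gives an MIS that contains $x$. We also record that, by (\ref{eq:add}),
\begin{equation}\label{eq:block}
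\surp_{G-N[x]}(J\setminus\{x\})=s(u)-\deg(x)+1.
\end{equation}

\begin{theorem}\label{thm:vertex}
Let $G$ be simplified with $r=\maxdeg(G)\ge5$. In polynomial time we can find a branching
whose value, for all $a,b\ge0$, is at most that of one of
$$[(1,3),(1,4)],\qquad[(0.5,2),(2,5)],\qquad[(0.5,1),(\tfrac12\min\{r-1,5\},r)].$$
In the third case the branching is a split on an $r$-vertex.
\end{theorem}
\begin{proof}
We use Observation~\ref{obs:drop} and Lemma~\ref{lem:reduce} throughout. Here and later, each
case assumes that the earlier cases do not apply.

\step{Case I: A vertex $u$ with $\deg(u)\ge5$ is adjacent to every vertex of an indset $K$
with $\surp(K)=2$ and $|K|\le2$.}
Then $K$ is reducible in $G-u$. If $s(u)\ge4$, splitting on $u$ gives $[(0.5,2),(2,5)]$.

Otherwise $s(u)\le3<\deg(u)-1$, and we apply (B-Block) to $u$ with any eligible $J$ and $x$.
As $x\not\sim u$, we have $x\notin K$. So $K$ is reducible in $G-\{u,x\}$, which gets drop
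$(1,3)$. The subproblem $G-N[x]$ has drop $(1,4)$. This is immediate if $\deg(x)\ge4$, and if
$\deg(x)=3$ then $J\setminus\{x\}$ is reducible there by (\ref{eq:block}).

\step{Case II: There is an indset $K$ with $\surp(K)=2$ and $|K|\ge2$.}
We apply (B-Crit), which suffices if $|K|\ge3$. If $|K|=2$, then $|N(K)|=4$, so the two
vertices of $K$ have a common neighbor. Its degree is at most $4$, since Case I fails. It thus
has degree at most $2$ in $G-K$, and we get $[(1,3),(1,4)]$.

\step{Case III: Everything else.}
Now all neighbors of $3$-vertices have degree at most $4$, and $s(x)\ge3$ whenever
$\deg(x)\ge4$. Let $u$ be an $r$-vertex. If $s(u)\ge\min\{r-1,5\}$, we split on $u$.

Otherwise $s(u)\le4$ and $s(u)<r-1$. Take an indset $J\ni u$ of surplus $s(u)$, and remove
vertices other than $u$ from it for as long as this does not raise its surplus. Then
$J\ne\{u\}$, and every neighbor of a vertex $x\in J\setminus\{u\}$ has a second neighbor in
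$J$. We apply (B-Block), choosing $x$ as follows.

Suppose some $x\in J\setminus\{u\}$ has $\deg(x)\ge4$. Then $G-N[x]$ has drop $(1.5,5)$. This
is immediate if $\deg(x)\ge5$. If $\deg(x)=4$, then $G-N[x]$ has deficiency zero and
$J\setminus\{x\}$ is reducible there by (\ref{eq:block}). We get $[(1,2),(1.5,5)]$, whose
value is at most that of $[(0.5,2),(2,5)]$.

Suppose instead that $J\setminus\{u\}$ consists of $3$-vertices. One of them, $x$, shares a
neighbor $t$ with $u$, as otherwise $\surp(J)=\surp(J\setminus\{u\})+r-1>s(u)$. There are two
possibilities.
\begin{itemize}
\item The vertex $x$ shares a neighbor with some $x'\in J\setminus\{u,x\}$. Then $t$ has
degree at most $2$ in $G-\{u,x\}$, and $x'$ has degree at most $2$ in $G-N[x]$. We get
$[(1,3),(1,4)]$.
\item All three neighbors of $x$ are adjacent to $u$. They then have degree at most $2$ in
$G-\{u,x\}$. Either two of them form a reducible set, or they form a triangle, which (P1)
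removes. In both cases $k$ falls by $2$ more, and we get $[(1,4),(1,3)]$.\qedhere
\end{itemize}
\end{proof}

\section{Branching on 4-vertices}\label{sec:four}

The following algorithm accepts graphs of any degree. It performs the first line that applies
and recurses on the resulting subproblems. Clean graphs are defined in
Section~\ref{sec:clean}.

\medskip
\begin{algorithm}[H]
Apply (P1) or (P2).

Solve and remove a component that is $3$-regular or has at most $60$ vertices.

If $\maxdeg(G)\ge5$, branch by Theorem~\ref{thm:vertex}.

If $G$ is not clean, branch on an obstruction.

If $G$ has a $3$-vertex, branch as in Section~\ref{sec:mixed}.

Branch as in Section~\ref{sec:regular}.
\caption{Function $\mathtt{Branch}_4(G,k)$}
\end{algorithm}

\begin{theorem}\label{thm:four}
$\mathtt{Branch}_4$ has runtime $O^*(e^{a_4\mu+b_4k})$ for $a_4=0.59396$, $b_4=0.039358$.
\end{theorem}

Call a graph \emph{quartic} if all its non-isolated vertices have degree $4$. Call it
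\emph{special} if it has minimum degree $3$, maximum degree $4$, and a $4$-vertex with at
least two $3$-neighbors. We use
$$\Phi(G,k)=w(G)\,e^{a_4\mu+b_4k},\qquad
w(G)=\begin{cases}
\omega=1.039&\text{if $G$ is quartic,}\\
\sigma=0.98429&\text{if $G$ is special,}\\
1&\text{otherwise.}
\end{cases}$$
The \emph{cost} of a subproblem $\langle G',k'\rangle$ is $\Phi(G',k')e^{-a_4\mu-b_4k}$. We
must show that the costs in each step add up to at most $w(G)$.

Put $E(i,j)=e^{-a_4i-b_4j}$. A subproblem with drop $(i,j)$ costs at most $\omega E(i,j)$, and
we have $\omega e^{-b_4}<1$ and $\omega e^{-2b_4}<\sigma$. All inequalities below that involve
$E$ follow from this table, whose entries are rounded up.
\begin{center}\small
\begin{tabular}{ll|ll|ll}
$(i,j)$&$E(i,j)$&$(i,j)$&$E(i,j)$&$(i,j)$&$E(i,j)$\\\hline
$(0.5,1)$&0.714382&$(1.5,4)$&0.350508&$(2.5,8)$&0.165338\\
$(0.5,2)$&0.686812&$(1.5,5)$&0.336981&$(2.5,10)$&0.152823\\
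$(0.5,3)$&0.660305&$(1.5,6)$&0.323976&$(3,8)$&0.122856\\
$(1,2)$&0.510342&$(1.5,7)$&0.311472&$(3,10)$&0.113556\\
$(1,3)$&0.490646&$(2,5)$&0.250397&$(3,11)$&0.109174\\
$(1,4)$&0.471710&$(2.5,7)$&0.171976&$(3.5,9)$&0.087766
\end{tabular}
\end{center}
Usually the factor $\omega$ can be avoided. We use the next observation without further
comment.

\begin{observation}\label{obs:cost}
A subproblem with drop $(i,j)$ costs at most $E(i,j)$ if it has a subcubic vertex, or if $k$
has decreased by more than $j$. In Lines 4--6, one of these holds for every principal
subproblem with $1\le j\le12$.
\end{observation}
\begin{proof}
The first claim is clear. For the second, suppose the set $Y$ put into the cover has exactly
$j$ vertices. Then $|N[Y]|\le60$, so by Line 2 some vertex is at distance two from $Y$. Its
neighbor in $N(Y)$ is subcubic in the subproblem.
\end{proof}

\subsection{Cleaning the graph and basic analysis}\label{sec:clean}

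\step{Line 1.}
Removing isolated vertices does not increase $w$. Any other reduction lowers $k$, so it costs
at most $\omega e^{-b_4}<1$. If $G$ is special, then $|N(J)|\ge3$ and $k$ falls by at least
$2$, so the cost is below $\sigma$.

\step{Line 2.}
Removing the component $C$ lowers $k$ by $\tau(C)\ge2$ and does not increase $\mu$, so the
cost is below $\sigma$. A small component is solved by brute force. For a $3$-regular one, we
need the value $\tau(C)$ only if $\tau(C)\le\lambda(C)+\mu$, since otherwise we can reject.
Also $|C|\le n=2(k-\mu)$. So Theorems~\ref{thm:agvc} and~\ref{thm:mis} are fast enough
provided that
$$\min\{\mu\ln2.3146,\ 2(k-\mu)\ln1.083506\}\le a_4\mu+b_4k.$$
It suffices to check this where the two terms on the left agree, at $\mu/k=0.160461\ldots$
There $(\ln2.3146-a_4)\mu/k=0.0393575\ldots<b_4$.

\step{Line 3.}
Here $w(G)=1$. The first two branch-seqs of Theorem~\ref{thm:vertex} are acceptable because
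$$\omega\max\{E(1,3)+E(1,4),\ E(0.5,2)+E(2,5)\}\le1.$$
For the split on an $r$-vertex $u$, one of the two subproblems avoids the factor $\omega$. If
$r\ge6$, then $k$ falls by more than $5$ in $G-N[u]$. If $r=5$ and $G-u$ is quartic, then at
most $26$ vertices lie within distance two of $u$. So some vertex is at distance three, and
its neighbor at distance two is subcubic in $G-N[u]$. The total cost is thus at most
$\omega E(0.5,1)+E(2,5)\le1$.

\step{Line 4.}
Now $G$ is simplified and has maximum degree $4$. We call $G$ \emph{clean} if it has none of
the following obstructions. Each gives a branching of total cost at most $\sigma$.
\begin{itemize}
\item \emph{An indset of surplus $2$ with at least two vertices.} Rule (B-Crit) costs at most
$E(1,2)+E(1,4)\le\sigma$.

\item \emph{A funnel}, that is, a vertex $u$ with a neighbor $x$ such that
$N(u)\setminus\{x\}$ is a clique. An MIS avoiding $x$ has at most one neighbor of $u$, so it
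can be changed to contain $u$. We branch on $G-N[u]$ and $G-N[x]$, at cost
$2E(1,3)\le\sigma$. Once there are no funnels, $G$ has no $K_4$, and no $3$-vertex lies in a
triangle.

\item \emph{A $4$-cycle $u_1u_2u_3u_4$}, where we may assume $u_2\not\sim u_4$. Every indset
avoids $\{u_1,u_3\}$ or $\{u_2,u_4\}$, so we branch on deleting these two pairs. If the
remaining pair is non-adjacent, it is reducible and the drop is $(1,4)$. If $u_1\sim u_3$,
then $u_1$ and $u_2$ are $4$-vertices. In $G-\{u_2,u_4\}$ the vertex $u_1$ then has degree
$2$, and one of the two neighbors of $u_2$ off the cycle is a subcubic vertex outside
$N[u_1]$. By Lemma~\ref{lem:reduce}, each subproblem costs at most $E(1,3)$ in all cases.
\end{itemize}

We collect the facts about clean graphs that Lines 5 and 6 need.

\begin{proposition}\label{prop:clean}
Let $G$ be clean and let $u$ be a $4$-vertex.
\begin{enumerate}
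\item[(a)] $G-N[u]$ has drop $(1.5,4)$. If it has a reducible set of size at least $\ell$,
where $\ell\le3$, then it costs at most $E(1.5,4+\ell)$.
\item[(b)] Suppose $u$ has at least $\ell$ neighbors of degree $3$, where $\ell\in\{1,2\}$,
and let $v$ be one of them. Then $G-u$ costs at most $E(0.5,1+\ell)$, and $G-N[v]$ costs at
most $E(1,2+\ell)$.
\item[(c)] Let $y$ be at distance two from $u$, and let $J$ be an indset of $H=G-X-N[u,y]$.
Then
$$\surp_{G-N[u]}(J\cup\{y\})\le\surp_H(J)+|X|+\deg(y)-2.$$
\item[(d)] Let $H$ be an induced subgraph of $G-x$ with no isolated vertex, all of whose
$1$-vertices are adjacent to $x$ in $G$. Then every indset $J$ of negative surplus in $H$ has
$|N_H(J)|\ge2$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) We have $s(u)=3$, so $G-N[u]$ has deficiency zero. A $3$-neighbor of $u$ has no neighbor
in $N(u)$, and a $4$-neighbor has at most one. So each neighbor of $u$ has at least two
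neighbors outside $N[u]$. These are all distinct, which gives eight subcubic vertices in
$G-N[u]$. A reducible set $J$ of size exactly $\ell$ has $|N[J]|\le7$ there. Now apply
Lemma~\ref{lem:reduce}.

(b) Both graphs have deficiency zero. In $G-u$, any $\ell$ of the $3$-neighbors of $u$ form a
reducible set. For $\ell=2$, a second $3$-neighbor of $u$ is reducible in $G-N[v]$. In each
case some further neighbor of $u$ is subcubic, and it is not adjacent to these $3$-vertices.
Again apply Lemma~\ref{lem:reduce}.

(c) In $G-N[u]$, the neighbors of $J\cup\{y\}$ lie in $N_H(J)\cup X\cup(N(y)\setminus N(u))$.

(d) Otherwise two $1$-vertices of $H$ share a neighbor in $H$. They also share $x$, which
gives a $4$-cycle.
\end{proof}

\subsection{Line 5: A graph with 3-vertices}\label{sec:mixed}

If $G$ is special, let $\ell=2$, let $u$ be a $4$-vertex with at least two $3$-neighbors, and
let $v$ be one of them. Otherwise let $\ell=1$, let $v$ be a $3$-vertex with as many
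$4$-neighbors as possible, and let $u$ be one of them; it exists by Line 2. The total cost
must be at most $\sigma$ if $\ell=2$, and at most $1$ if $\ell=1$.

Let $x,y$ be the other neighbors of $v$, with $\deg(x)\ge\deg(y)$. If both have degree $4$,
name them so that $G-N[x]$ has a $2$-vertex if $G-N[y]$ has one. The set $\{u,x,y\}$ is
independent.

\step{Case I: $G-N[u]$ has a reducible set of size at least $4-\ell$.}
We split on $u$. By Proposition~\ref{prop:clean}(a,b), it suffices that
\begin{equation}
E(0.5,3)+E(1.5,6)\le\sigma,\qquad E(0.5,2)+E(1.5,7)\le1.\tag{4-1}
\end{equation}

\step{Case II: $\deg(x)=3$.}
Then $\{x,y\}$ is reducible in $G-N[u]$, so $\ell=1$. By the choice of $v$, no $3$-vertex has
two $4$-neighbors. Hence $x$ and $y$ each have a $3$-neighbor other than $v$.

We split on $u$, and apply (P2) to $v$ in $G-u$. As $x$ and $y$ share only $v$, they merge
into a $4$-vertex and no other degree changes. As $v$ was the only $3$-neighbor of $u$, the
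minimum degree is $3$. The merged vertex has two $3$-neighbors, so the new graph is special.
The total cost is at most
\begin{equation}
\sigma E(0.5,2)+E(1.5,6)\le1.\tag{4-2}
\end{equation}

\step{Case III: $\deg(x)=4$.}
An MIS with at most one neighbor of $v$ can be changed to contain $v$. So we may branch on
$$G-N[v],\qquad G-N[x],\qquad H=G-x-N[u,y].$$
Let $d=\defi(H)$, and let $J$ be an indset of $H$ with surplus $-d$. By (\ref{eq:drop}), $H$
has drop $\bigl(\tfrac12(\deg(y)+2-d),\ \deg(y)+4\bigr)$.

We claim that $d\le\deg(y)-3$. If not, then $J\neq\emptyset$, and $J\cup\{y\}$ is reducible in
$G-N[u]$ by Proposition~\ref{prop:clean}(c). Since Case I fails, this forces $\ell=1$ and
$|J|=1$, so $H$ has an isolated vertex. But a vertex of $H$ has lost at most one neighbor in
each of $N(u)$, $N(y)$ and $\{x\}$. The isolated vertex is thus a second $3$-neighbor of $x$,
contradicting $\ell=1$.

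In particular $H$ has drop $(2.5,7)$. If $G-N[x]$ has a $2$-vertex, then $G-N[x]$ and $H$
together cost at most $E(1.5,5)+E(2.5,7)\le0.509$.

Suppose $G-N[x]$ has no $2$-vertex. Then $\deg(y)=4$, and by our naming
$\mindeg(G-N[y])\ge3$. So Proposition~\ref{prop:clean}(d) applies to $H$. If $d=0$, then $H$
has drop $(3,8)$. If $d=1$, it has drop $(2.5,10)$ after applying (P1) to $J$. Now $G-N[x]$
and $H$ together cost at most $E(1.5,4)+E(2.5,10)\le0.509$.

Adding the cost of $G-N[v]$ from Proposition~\ref{prop:clean}(b), we are done because
\begin{equation}
0.509+E(1,4)\le\sigma,\qquad0.509+E(1,3)\le1.\tag{4-3}
\end{equation}

\subsection{Line 6: A 4-regular graph}\label{sec:regular}

Here the total cost must be at most $\omega$. Every graph $G-N[u]$ has minimum degree $3$.

\step{Case I: Some $G-N[u]$ is not simplified.}
It has a non-empty indset of surplus at most $1$, which must have at least two vertices.
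Splitting on $u$ costs at most
\begin{equation}
E(0.5,1)+E(1.5,6)\le\omega.\tag{4-4}
\end{equation}

\step{Case II: Some $G-N[u]$ has an indset of surplus $2$ and size at least $4$.}
We split on $u$ and apply (B-Crit) in $G-N[u]$. This costs at most
\begin{equation}
E(0.5,1)+E(2.5,8)+E(2.5,10)\le\omega.\tag{4-5}
\end{equation}

\step{Case III: $G$ has a triangle.}
Let $v$ have neighbors $u_1,\dots,u_4$ with $u_3\sim u_4$. Then $u_2\not\sim u_3$. An MIS that
contains $u_3$ but neither $u_1$ nor $u_2$ can exchange $u_3$ for $v$. So we may branch on
$G-N[u_1]$, $G-N[u_2,u_3]$ and $G-\{u_1,u_3\}$. The second graph has deficiency zero, by
Proposition~\ref{prop:clean}(c) and the failure of Case I. In the third, $v$ has degree $2$,
and the neighbors of $u_3$ outside $N[v]$ are subcubic. The total cost is at most
\begin{equation}
E(1.5,4)+E(2.5,7)+E(1,3)\le\omega.\tag{4-6}
\end{equation}

\step{Case IV: Everything else.}
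Take any vertex $v$, with neighbors $u_1,\dots,u_4$. For $\{i,j,l\}=\{2,3,4\}$, put
$$F_{ij}=G-u_1-N[u_i,u_j],\qquad H_{ij}=F_{ij}-u_l.$$
Some MIS contains $v$ or at least two neighbors of $v$. So we may branch on
$$G-N[v],\qquad G-N[u_1],\qquad F_{23},\qquad H_{24},\qquad H_{34}.$$

A vertex of $F_{ij}$ or $H_{ij}$ has lost at most one neighbor in each of $N(u_i)$, $N(u_j)$
and $N(v)$. So these graphs have no isolated vertex, and Proposition~\ref{prop:clean}(d)
applies to $F_{ij}$ with $x=u_1$. An indset of negative surplus in $F_{ij}$ would thus have at
least three vertices, and Proposition~\ref{prop:clean}(c) would put us in Case I or II. Hence
$\defi(F_{ij})=0$, the drop of $F_{ij}$ is $(3,8)$, and $\defi(H_{ij})\le1$.

If $\defi(H_{ij})=0$, then $H_{ij}$ has drop $(3.5,9)$. Otherwise let $J_{ij}$ be an indset of
surplus $-1$ in $H_{ij}$, with $r_{ij}\ge1$ neighbors there. In $F_{ij}$ it has surplus zero
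and $r_{ij}+1$ neighbors. After applying (P1) to it, both $F_{ij}$ and $H_{ij}$ have drop
$(3,9+r_{ij})$.

If some $H_{ij}$ has deficiency zero, we number the neighbors so that it is $H_{34}$. The
total cost is at most
\begin{equation}
2E(1.5,4)+E(3,8)+E(3,10)+E(3.5,9)\le\omega.\tag{4-7}
\end{equation}
So suppose all three have deficiency one. If $r_{34}\ge2$, the total cost is at most
\begin{equation}
2E(1.5,4)+2E(3,10)+E(3,11)\le\omega.\tag{4-8}
\end{equation}
If $r_{34}=1$, then $J_{34}$ consists of two $1$-vertices $t_1,t_2$ of $H_{34}$ with a common
neighbor $z$ there. Each is adjacent to $u_1$ or $u_2$. As there is no $4$-cycle, we may
assume $t_1\sim u_1$ and $t_2\sim u_2$. As there is no triangle, $z$ is adjacent to neither
$u_1$ nor $u_2$. So in $G-N[v]$, the vertex $z$ has degree $4$ and has $3$-neighbors
$t_1,t_2$. This graph is special, and the total cost is at most
\begin{equation}
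(1+\sigma)E(1.5,4)+3E(3,10)\le\omega.\tag{4-9}
\end{equation}
This proves Theorem~\ref{thm:four}.\qed

\section{Branching when the independence number is small}\label{sec:guess}

We now develop the guessing step from the introduction. The first lemma shows that many
vertices are safe guesses, where each vertex is weighted by the progress it brings. The
algorithm will not need to know which vertices these are.

\begin{lemma}\label{lem:count}
Let $\maxdeg(G)\le\Delta\le7$ and $1\le c\le1.253$, and write $\alpha=\alpha(G)$,
$\tau=\tau(G)$. There is a vertex set $W$ such that every indset $T\subseteq W$ lies in an
MIS, and
$$\sum_{v\in W}c^{\deg(v)}\ \ge\ c^\Delta\bigl(\alpha+0.9(2\tau-\Delta\alpha)\bigr).$$
\end{lemma}
\begin{proof}
Let $I$ be an MIS with the least sum of degrees. Call $u\notin I$ a \emph{private neighbor} of
$v\in I$ if $N(u)\cap I=\{v\}$. Exchanging $v$ for $u$ then gives another MIS, so
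$\deg(u)\ge\deg(v)$. Let $W$ consist of $I$ and all private neighbors. For an indset
$T\subseteq W$, the set $(I\setminus N(T))\cup T$ is independent. It is an MIS, since
$|I\cap N(T)|\le|T\setminus I|$.

Let $j_v\le\deg(v)$ be the number of private neighbors of $v\in I$. Every vertex outside $W$
has at least two neighbors in $I$. Counting the edges that leave $I$ therefore gives
\begin{equation}\label{eq:edges}
\sum_{v\in I}(\deg(v)+j_v)\ge2\tau.
\end{equation}

We use the following inequality for integers $d,j\ge0$ with $d+j\le7$:
$$(1+j)c^{-d}\ge1+0.9(j-d).$$
It is linear in $j$, so we need only check $j=0$ and $j=7-d$. For $j=0$ we have
$c^{-d}\ge1-d\ln c\ge1-0.9d$. For $j=7-d$ and $d=0,1,2,3,4$, the left side is at least
$8,\,5.58,\,3.82,\,2.54,\,1.62$, and the right side is $7.3,\,5.5,\,3.7,\,1.9,\,0.1$. For
larger $d$ the right side is negative.

Taking $d=\Delta-\deg(v)$ and $j=j_v$, we get
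$$\sum_{v\in W}c^{\deg(v)}\ge\sum_{v\in I}(1+j_v)c^{\deg(v)}
\ge c^\Delta\sum_{v\in I}\bigl(1+0.9(\deg(v)+j_v-\Delta)\bigr),$$
and (\ref{eq:edges}) finishes the proof.
\end{proof}

The second lemma turns this into a deterministic branching. It uses Chv\'atal's analysis of
weighted set cover \cite{Chv}: on a universe of $m$ elements, the greedy algorithm finds, in
polynomial time, a cover whose price is at most $1+\ln m$ times that of any fractional cover.

\begin{lemma}\label{lem:family}
Fix $\Delta$, a rational $c>1$, and $\varepsilon>0$. There is a constant $n_0$ with the
following property. Given $G$ with $\maxdeg(G)\le\Delta$ and $n\ge n_0$, we can compute in
polynomial time a family $\mathcal F$ of non-empty indsets such that
\begin{enumerate}
\item[(i)] $\sum_{T\in\mathcal F}c^{-|N(T)|}\le1$, and
\item[(ii)] every vertex set $W$ with $\sum_{v\in W}c^{\deg(v)}\ge(1+3\varepsilon)n$ contains
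a member of $\mathcal F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a constant $\eta>0$ so small that
$\ln(1+\eta z)\ge\frac{1+\varepsilon}{1+2\varepsilon}\eta z$ for $0\le z\le c^\Delta$. Let
$M=\lceil2\ln n/(\varepsilon\eta)\rceil$. Greedily color $G$ with $\Delta^2+1$ colors so that
vertices at distance one or two get different colors. Cut each color class into \emph{blocks}
of size $M$, leaving $O(\log n)$ vertices unused. Every subset $T$ of a block is an indset
with $|N(T)|=\sum_{v\in T}\deg(v)$.

Call a subset $U$ of a block \emph{heavy} if $\sum_{v\in U}c^{\deg(v)}\ge(1+2\varepsilon)M$.
If $n$ is large and $W$ is as in (ii), then by averaging $W\cap B$ is heavy for some block
$B$.

For each block $B$ we form a set cover instance. Its elements are the heavy subsets of $B$.
Each $T\subseteq B$ has price $c^{-|N(T)|}$ and covers the heavy sets that contain it. Give
$T$ the fractional weight
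$$z_T=e^{-(1+\varepsilon)\eta M}\,\eta^{|T|}c^{|N(T)|}.$$
This is a fractional cover, since for heavy $U$ the choice of $\eta$ gives
$$\sum_{T\subseteq U}z_T=e^{-(1+\varepsilon)\eta M}\prod_{v\in U}\bigl(1+\eta c^{\deg(v)}\bigr)\ge1.$$
Its price is $e^{-(1+\varepsilon)\eta M}(1+\eta)^M\le e^{-\varepsilon\eta M}\le n^{-2}$.

The instance has size $2^{O(M)}=n^{O(1)}$. So in polynomial time the greedy algorithm finds a
cover of price at most $(1+M)n^{-2}\le1/n$. This cover omits the empty set, whose price is
$1$. Let $\mathcal F$ be the union of these covers over the at most $n$ blocks.
\end{proof}

\section{Branching on higher degrees and finishing up}\label{sec:finish}

We can always make the deficiency zero by deleting vertices. If it is positive, apply (P1) to
an indset of surplus $-\defi(G)$ and use (\ref{eq:add}). This preserves any degree bound, and
afterwards $n=2(k-\mu)$.

\begin{proposition}\label{prop:low}
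Theorem~\ref{thm:main} holds for maximum degree at most $3$ and at most $4$.
\end{proposition}
\begin{proof}
Make the deficiency zero, and run the faster of two algorithms with runtimes
$O^*(e^{a\mu+bk})$ and $O^*(e^{\gamma n})$. Averaging the exponents with weights $2\gamma$ and
$a$ gives
$$\min\{a\mu+bk,\ 2\gamma(k-\mu)\}\le\frac{2\gamma(a+b)}{a+2\gamma}\,k.$$
For degree $3$, use Theorems~\ref{thm:agvc} and~\ref{thm:mis}. The coefficient of $k$ is
$0.134665\ldots$, while $\ln c_3=0.134670\ldots$ For degree $4$, use Theorems~\ref{thm:four}
and~\ref{thm:mis}. The coefficient is $0.1917017\ldots$, while $\ln c_4=0.1917024\ldots$
\end{proof}

Degrees $\Delta=5,6,7$ are all handled by the same two algorithms, with the following
parameters. The last three columns are rounded to six places.
\begin{center}\small
\begin{tabular}{c|llll|ccc}
$\Delta$&$a_\Delta$&$b_\Delta$&$t_\Delta$&$c_\Delta$&
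$a_\Delta t_\Delta+b_\Delta$&$\ln c_\Delta$&$a_{\Delta+1}t_\Delta+b_{\Delta+1}$\\\hline
4&0.59396&0.039358&0.2564&1.21131&0.191649&0.191702&0.191731\\
5&0.497&0.0643&0.30925&1.2436&0.217997&0.218010&0.218020\\
6&0.24&0.1438&0.3352&1.2514&0.224248&0.224263&0.224269\\
7&0.046&0.20885&0.357&1.2527&0.225272&0.225301&--
\end{tabular}
\end{center}
Thus $b_\Delta$ increases with $\Delta$, and wherever the terms are defined,
\begin{equation}\label{eq:chain}
a_\Delta t_\Delta+b_\Delta\ \le\ \ln c_\Delta\ \le\ a_{\Delta+1}t_\Delta+b_{\Delta+1}.
\end{equation}

\begin{algorithm}[H]
Apply (P1) and (P2) until $G$ is simplified.

If $\maxdeg(G)\ge\Delta$, branch by Theorem~\ref{thm:vertex} and recurse.

Otherwise, if $\mu\le t_{\Delta-1}k$, run $\mathtt{Branch}_{\Delta-1}$.

Otherwise, run the $O^*(c_{\Delta-1}^k)$ algorithm for maximum degree at most $\Delta-1$.
\caption{Function $\mathtt{Branch}_\Delta(G,k)$, for any graph $G$}
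\end{algorithm}

\medskip
\begin{algorithm}[H]
Make the deficiency zero. If $n<n_0$, solve the instance by brute force.

Otherwise, if $\mu\le t_\Delta k$, run $\mathtt{Branch}_\Delta$.

Otherwise, recurse on $\langle G-N[T],\,k-|N(T)|\rangle$ for every $T\in\mathcal F$.
\caption{Function $\mathtt{Guess}_\Delta(G,k)$, for $\maxdeg(G)\le\Delta$}
\end{algorithm}

\medskip
\noindent
Here $n_0$ and $\mathcal F$ come from Lemma~\ref{lem:family} with $c=c_\Delta$ and
$\varepsilon=0.0002$.

\begin{theorem}\label{thm:high}
For $\Delta=4,5,6,7$, the following hold.
\begin{enumerate}
\item[(i)] $\mathtt{Branch}_\Delta$ solves every instance in time
$O^*(e^{a_\Delta\mu+b_\Delta k})$.
\item[(ii)] Instances with $\maxdeg(G)\le\Delta$ can be solved in time $O^*(c_\Delta^k)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use induction on $\Delta$. The case $\Delta=4$ is Theorem~\ref{thm:four} and
Proposition~\ref{prop:low}. For $\Delta\ge5$, put $\rho_\Delta=1-2t_\Delta$ and
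$$g_\Delta(\rho)=\frac{c_\Delta^\Delta\bigl(\rho+0.9(2-\Delta\rho)\bigr)}{1+\rho},$$
which is decreasing for $\rho\ge0$. The next table gives the values of the branch-seqs of
Theorem~\ref{thm:vertex} at $(a_\Delta,b_\Delta)$, rounded up, and $g_\Delta(\rho_\Delta)$,
rounded down.
\begin{center}\small
\begin{tabular}{c|ccc|c}
$\Delta$&$[(1,3),(1,4)]$&$[(0.5,2),(2,5)]$&split with $r\ge\Delta$&$g_\Delta(\rho_\Delta)$\\\hline
5&0.973&0.955&0.9998&1.0006\\
6&0.954&0.967&0.9998&1.0102\\
7&0.925&0.965&0.9997&1.0698
\end{tabular}
\end{center}

(i) Take $\Phi=e^{a_\Delta\mu+b_\Delta k}$. Line 1 does not increase $\Phi$, and the branching
in Line 2 has value at most $1$. In Line 3 we need
$a_{\Delta-1}\mu+b_{\Delta-1}k\le a_\Delta\mu+b_\Delta k$. This is linear in $\mu$. It holds
at $\mu=0$, and at $\mu=t_{\Delta-1}k$ by (\ref{eq:chain}). In Line 4 we have
$\mu>t_{\Delta-1}k$, so (\ref{eq:chain}) gives $c_{\Delta-1}^k\le\Phi$.

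(ii) Take $\Phi=c_\Delta^k$. Line 2 of $\mathtt{Guess}_\Delta$ takes time $O^*(\Phi)$, by part
(i) and (\ref{eq:chain}). In Line 3, Lemma~\ref{lem:family}(i) gives
$\sum_Tc_\Delta^{k-|N(T)|}\le\Phi$. So $\mathtt{Guess}_\Delta$ has runtime $O^*(c_\Delta^k)$.

Clearly $\mathtt{Guess}_\Delta$ accepts only if $\tau(G)\le k$. We show by induction on $n$
that it accepts if $\tau(G)=k$. Line 1 preserves this equality. If we reach Line 3, then
$\alpha(G)=n-k=k-2\mu<\rho_\Delta k$. The set $W$ of Lemma~\ref{lem:count} therefore satisfies
$$\frac1n\sum_{v\in W}c_\Delta^{\deg(v)}\ \ge\ g_\Delta\bigl(\alpha(G)/k\bigr)
\ \ge\ g_\Delta(\rho_\Delta)\ \ge\ 1+3\varepsilon.$$
By Lemma~\ref{lem:family}(ii), some $T\in\mathcal F$ is contained in $W$, and hence in an MIS.
For this $T$ we have $\tau(G-N[T])=k-|N(T)|$, so the recursive call accepts.

To decide whether $\tau(G)\le k$, we run $\mathtt{Guess}_\Delta(G,k')$ for $k'=0,\dots,k$.
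\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bounds for bounded degree are Proposition~\ref{prop:low} and Theorem~\ref{thm:high}(ii).
In a general graph, split on a vertex of degree at least $8$ as long as there is one, and then
use Theorem~\ref{thm:high}(ii) with $\Delta=7$. Since $c_7^{-1}+c_7^{-8}<0.97$, the runtime is
$O^*(1.2527^k)$. Every step is deterministic. Every recursion has polynomial depth and is
explored depth-first, and the subroutines use polynomial space. So the total space is
polynomial.
\end{proof}

\appendix
\section{Proofs for basic results}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:lp}]
For an indset $J$, assign $0$ to $J$, $1$ to $N(J)$, and $\frac12$ to all other vertices. This
is an LP solution of value $\frac12(n+\surp(J))$. Conversely, an optimal solution with values
in $\{0,\frac12,1\}$ exists and can be found in polynomial time \cite{NT}. Its zeros form an
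indset $J$, and it equals $1$ on $N(J)$. So its value is at least $\frac12(n+\surp(J))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
The new set is independent, and it is an MIS if $|I\cap N(J)|\le|J\setminus I|$. This settles
the case $I\cap J=\emptyset$. If $K=I\cap J$ is non-empty, then $I$ avoids $N(K)$. As $J$ is
critical, $|I\cap N(J)|\le|N(J)|-|N(K)|\le|J|-|K|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rules}]
Let $G'$ be the new graph. For (P1), no indset has more than $|J|$ vertices in $N(J)$. By
Lemma~\ref{lem:exchange} some MIS contains $J$, so $\tau(G)=\tau(G')+|N(J)|$. An LP solution
for $G'$ extends to $G$ with value $0$ on $J$ and $1$ on $N(J)$. Hence
$\lambda(G)\le\lambda(G')+|N(J)|$.

For (P2), let $z$ be the merged vertex. By Lemma~\ref{lem:exchange}, some MIS contains $J$ or
contains $N(J)$. Deleting $J$ from it, or replacing $N(J)$ by $z$, gives an indset of $G'$
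with $|J|$ fewer vertices. Conversely, any indset of $G'$ grows by $|J|$ when we replace $z$
by $N(J)$, or add $J$ if $z$ is absent. Since $G'$ has $2|J|$ fewer vertices,
$\tau(G)=\tau(G')+|J|$. An LP solution $\theta$ for $G'$ extends to $G$ with value $\theta(z)$
on $N(J)$ and $1-\theta(z)$ on $J$. Hence $\lambda(G)\le\lambda(G')+|J|$.
\end{proof}

\end{document}
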